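\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Sk}{\mathrm{Sk}}

\title{Welschinger invariants in all genera beyond homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shende and Zhang identified Welschinger's count of holomorphic disks in a symplectic 6-manifold with the leading term of an all-genus count in the Conway skein, provided the Lagrangian is a rational homology sphere. We remove this proviso. Their count does not suffice: for a Lagrangian $S^1\times S^2$ it can vanish while Welschinger's does not. We lift it to a finer skein, where its leading term gives Welschinger's invariant for every Lagrangian satisfying his homological hypothesis. We obtain numerical all-genus invariants with this leading term whenever one boundary constraint is a point, or the Lagrangian is null-homologous, or a lift of it to a regular cover of the ambient manifold has no first rational homology.
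\end{abstract}

\maketitle
\thispagestyle{empty}

A count of holomorphic curves with Lagrangian boundary jumps when a boundary node forms, and has to be corrected before it can be an invariant. For disks in a symplectic 6-manifold $X$, Welschinger \cite{Wel} corrects it using disconnected disks and their linking numbers. His invariant $W$ needs one boundary constraint, and allows any spin Lagrangian $L$ for which $H_1(L)\to H_1(X)$ is injective. Chen \cite{Chen} compared $W$ with the bounding chains of Solomon and Tukachinsky \cite{ST} in this generality. For curves of arbitrary genus, Ekholm and Shende define a count $Z$ in the HOMFLYPT skein of $L$, using a 4-chain with boundary $2L$ \cite{SOB,ghost,bare}. Recently Shende and Zhang \cite{SZ} defined an all-genus count $Y$ in the Conway skein, which needs no 4-chain, and recovered $W$ from both $Y$ and $Z$ when $L$ is a rational homology sphere.

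Here we treat all the Lagrangians that Welschinger allows. We first show that $Y$ does not determine $W$ in general (Theorem \ref{thm:example}). We then construct all-genus counts which do have $W$ as lowest order term:

\vspace{2mm}
\begin{center}\small
\begin{tabular}{|c||c|c|c|}
\hline
further hypothesis & what is counted & values & \\
\hline\hline
$H_1(L;\Q)=0$ & Conway polynomials of boundaries & $\Q((z))$ & \cite{SZ}\\
\hline
none & boundaries, as tied links & a skein module & Thm.~\ref{thm:tied}\\
\hline
$H_1(\widetilde L;\Q)=0$ in a cover of $X$ & Conway polynomials of lifts & $\Q((z))$ & Thm.~\ref{thm:cover}\\
\hline
$[L]=0$ & connected graphs of linked curves & $\Q((z))$ & Thm.~\ref{thm:null}\\
\hline
$[L]\ne0$, a point constraint & closed curves meeting $L$ & $\Q((z))$ & Thm.~\ref{thm:closed}\\
\hline
\end{tabular}
\end{center}
\vspace{2mm}

The count in the second row lifts $Y$, and the third row contains the first as the case of the trivial cover. The fourth row recovers $W$ from $Z$. In the presence of a point constraint, the last two rows together give a numerical answer for every $L$. Remark \ref{rem:left} describes the one situation in which we have only the skein-valued answer.

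\vspace{2mm}

We begin with what we need from skein-valued counting. Throughout, $X$ and $L$ are closed and connected, and $L$ is oriented and spin. All links are oriented. A skein triple $(K_+,K_-,K_0)$ consists of links which agree outside a ball, in which they show a positive crossing, a negative crossing, and the oriented smoothing. The HOMFLYPT skein $\Sk(L)$ is spanned by framed links, modulo
\begin{equation}\label{skein}
K_+-K_-=zK_0,\qquad z\,(K\sqcup\bigcirc)=(a-a^{-1})K,\qquad (K\text{ with a positive kink})=aK .
\end{equation}
The Conway skein $\Co(L)$ is the $\Z[z]$-module spanned by nonempty unframed links, modulo the first relation. We write $\widehat{\Co}(L)$ for its version with Laurent series coefficients. We put $s=e^x$ and $z=s-s^{-1}$, so that $s^r=1+\frac r2z+\cdots\in\Q[[z]]$ for all $r\in\Q$.

Let $\bd$ consist of a class $d\in H_2(X,L)$, interior constraints $\xi_1,\dots,\xi_k$, and boundary constraints $\lambda_1,\dots,\lambda_m$. The $\lambda_j$ are cycles in $L$ of dimension at most two. As in \cite{Chen}, the $\xi_i$, and homologies between them, lie in $X\setminus L$. Fix a generic almost complex structure $J$ and a perturbation as in \cite{bare}. Let $\cM(\bd)$ be the space of possibly disconnected curves of class $d$ which meet the constraints and are bare, i.e.\ have no components of area zero. We take it to have dimension zero, and write $|u|\in\Q$ for the signed multiplicity of $u\in\cM(\bd)$. The number of components of $u$ is bounded in terms of the area, and there are finitely many $u$ of each Euler characteristic $\chi(u)$.

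By \emph{brane data} we mean a vector field $v$ on $L$, which frames the boundaries of curves, and a 4-chain $V$ with $\partial V=2L$, which near $L$ consists of two collars in the directions $\pm Jv$. Away from $L$ we allow $V$ rational coefficients, and accordingly allow rational powers of $a$. Given brane data, the skein-valued count is
\[
Z_{\bd}=\sum_{u\in\cM(\bd)}|u|\cdot z^{-\chi(u)}\cdot a^{u\cdot V}\cdot[\partial u].
\]

Its invariance rests on the following description of generic one-dimensional moduli spaces, which we take from the proofs of \cite[Thm.~6.3]{SOB}, \cite[Cor.~10.2]{bare} and, with constraints, \cite[Thm.~5]{SZ}. We use the orientations for which the signs are those of \eqref{skein}; Parker \cite{Parker} verifies these signs without a Calabi--Yau hypothesis. For each $\chi$ the moduli space is an oriented weighted branched 1-manifold with finitely many ends. Along it, the framed link $\partial u$ moves by isotopy and $u\cdot V$ is constant, except at finitely many walls of three kinds.
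\begin{itemize}
\item[(H)] Between $u_-$ and $u_+$ the boundary acquires a double point. A second family, of the same multiplicity, ends at the nodal curve obtained by gluing the two preimages. If $u_0$ is a nearby member of that family, then $(\partial u_+,\partial u_-,\partial u_0)$ is a skein triple, $\chi(u_0)=\chi(u_\pm)-1$, and $u_\pm\cdot V=u_0\cdot V$.
\item[(E)] Between $u_-$ and $u_+$ an interior point crosses $L$. A second family, of the same multiplicity, ends there. In a nearby member $u_0$ the point has opened into an unmarked boundary circle, which is a split unknot with framing zero. We have $\chi(u_0)=\chi(u_\pm)-1$ and $u_\pm\cdot V=u_0\cdot V\pm1$.
\item[(F)] The boundary becomes tangent to $v$. Its framing changes by $\pm1$, and $u\cdot V$ by $\mp1$.
\end{itemize}
Every end at a nodal curve occurs in (H) or (E). Without brane data, one omits (F) and all mention of framings and $V$. The jumps in $u\cdot V$ are computed near $L$, so rational coefficients elsewhere do not affect them.

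Call a function $w$ of curves a \emph{weight} if it is locally constant away from (H) and (E), tends $z$-adically to zero as $\chi\to-\infty$, and satisfies
\begin{equation}\label{weight}
w(u_+)-w(u_-)=w(u_0)
\end{equation}
at (H) and (E). Then each nodal end cancels against a wall, so the sum of $|u|\,w(u)$ over the remaining ends is zero. In particular $\sum_{u\in\cM(\bd)}|u|\,w(u)$ is \emph{invariant}: it does not depend on $J$, the perturbation, or the representatives of the constraints.

\vspace{2mm}

We turn to Welschinger's invariant. Let $A$ be a commutative ring. Our standing hypothesis is his:
\begin{equation}\label{hyp}
H_1(L;A)\to H_1(X;A)\ \text{ is injective.}
\end{equation}
We take $A=\Q$ unless we say otherwise. By \eqref{hyp}, the boundary of each connected component of a curve vanishes in $H_1(L;A)$, although its individual circles need not. For disjoint knots $K_1,\dots,K_n$ which vanish in $H_1(L;A)$, put
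\[
\Link(K_1\cup\dots\cup K_n)=\sum_{T}\prod_{ij\in T}\lk(K_i,K_j)\in A,
\]
where $T$ runs over trees with vertex set $\{1,\dots,n\}$, and $ij$ over the edges of $T$. For $m\ge1$,
\[
W_{\bd}=\sum_{u\in\cM(\bd)\text{ a union of disks}}|u|\cdot\Link(\partial u).
\]
Welschinger excludes disks of Maslov index zero, and then $|u|=\pm1$ in this sum. The count of Shende and Zhang is $Y_{\bd}=\sum|u|\,z^{-\chi(u)}[\partial u]\in\widehat{\Co}(L)$, summed over those $u\in\cM(\bd)$ with no closed component.

In a rational homology sphere $Q$, Boyer and Lines \cite{BL} define a Conway polynomial $\nabla$, which we normalize as in \cite{SZ}. It is in fact a power series. We use three of its properties.
\begin{itemize}
\item[($\nabla1$)] $\nabla(K_+)-\nabla(K_-)=z\nabla(K_0)$.
\item[($\nabla2$)] If $K$ has $c$ components, then $\nabla(K)\in z^{c-1}\big(\Link(K)+z\Q[[z]]\big)$ \cite[Lemma 2]{SZ}.
\item[($\nabla3$)] If $K$ is a knot, then $\nabla(K)$ is even in $z$, and is given by the Alexander polynomial, as follows \cite[Properties (I), (V)]{BL}. Let $C$ be an integral chain with $\partial C=eK$, $e>0$. Intersection with $C$ defines a local system on $Q\setminus K$ with fiber $R=\Q[t^{\pm1}]$. Setting $t=s^{2/e}$, up to a factor $cs^r$ with $c\in\Q^\times$ and $r\in\Q$ we have
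\[
\nabla(K)= z\cdot\operatorname{ord}H_1(Q\setminus K;R)\,/\operatorname{ord}H_0(Q\setminus K;R).
\]
\end{itemize}
The theorem of \cite{SZ} is that $Y_\bd$ is invariant and that, if $L$ is a rational homology sphere, $W_\bd$ is the coefficient of $z^{-1}$ in $\nabla(Y_\bd)$.

One might hope to extend this by finding a Conway polynomial on other 3-manifolds. The obstacle is the familiar torsion that spheres create in skein modules (compare \cite{Kaiser}).

\begin{lemma}\label{lem:sphere}
Let $S$ be an embedded sphere in a connected oriented 3-manifold $M$. If $S$ does not separate, then $z\cdot\bigcirc=0$ in $\Co(M)$. If $S$ separates a link $K$ into two nonempty sublinks, then $zK=0$.
\end{lemma}
\begin{proof}
In either case we have a link $K$ disjoint from $S$, and an arc from $K$ to $K$ which crosses $S$ once. Push fingers of $K$ along the arc, from both ends, up to $S$. This exhibits $K$ as the term $K_0$ of a skein triple in which $K_\pm$ agree outside a collar $S\times[0,1]$, and meet the collar in the two-strand braids $\sigma^{\pm1}$. In the braid group of the sphere $\sigma^2=1$. So $K_+$ and $K_-$ are isotopic.
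\end{proof}

\begin{theorem}\label{thm:example}
There is a Lagrangian $L\cong S^1\times S^2$, satisfying \eqref{hyp} and bounding no holomorphic disks of Maslov index zero, and a choice of $\bd$ with $m=1$, such that $W_\bd=\pm1$ and $Y_\bd=0$.
\end{theorem}
\begin{proof}
Let $P=\{x_0^2=x_1^2+x_2^2+x_3^2\}\subset\mathbb{CP}^3$, with real locus $S^2$. Let $E$ be a flat elliptic curve with a closed geodesic $S^1$. Take $X=E\times P$ and $L=S^1\times S^2$. Then \eqref{hyp} holds. The group $H_2(P,S^2)\cong\Z$ is generated by the class $d$ of a line, which has Maslov index $4$. Since $\pi_2(E,S^1)=0$, the class of every disk in $(X,L)$ is a multiple of $d$. Impose one boundary constraint, a point $(y,p)$, and one interior constraint $E\times\{q\}$, with $q$ generic.

Use the product complex structure. A connected stable map of class $d$ is constant in $E$, and has a single nonconstant component. If it meets the constraints, this component passes through $p$ and $q$. No line in $P$ does so. Hence the component has boundary, and its double is the smooth conic cut out by the real plane through $p,q,\bar q$. So the component is the half of this conic containing $q$.

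The doubled normal bundle of this disk is $\mathcal O\oplus\mathcal O(2)$. The constraints ask the first component of a section to vanish at $p$, and the second at $p,q,\bar q$. So the disk is rigid and transversely cut out. It is embedded and meets $L$ only in its boundary, so maps obtained by attaching ghosts to it are not limits of bare curves \cite{ghost,bare}. Thus $\cM(\bd)$ is one disk, whose boundary is an unknot. We find $W_\bd=\pm1$ and $Y_\bd=\pm z^{-1}\bigcirc$, which vanishes by Lemma \ref{lem:sphere}.
\end{proof}

\vspace{2mm}

The relation which kills this disk involves two homologically nontrivial circles. By \eqref{hyp}, such circles cannot bound a pair of disks. We therefore refine the skein so that it remembers which circles bound the same connected curve. This is a small part of the information kept by the worldsheet skein of \cite{ELN}. Links with a partition of their components are called tied in \cite{AJ}.

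We also allow a covering space. Fix a connected regular cover $\widetilde X\to X$, possibly the trivial one, and a component $\widetilde L$ of the preimage of $L$. Let $\Gamma$ be the stabilizer of $\widetilde L$ in the deck group, so that $L=\widetilde L/\Gamma$. A \emph{tied link} is a link in $L$ partitioned into $n\ge1$ unordered nonempty sublinks $K_1,\dots,K_n$, called blocks. Each block must vanish in $H_1(L;A)$, and comes with a lift $\widetilde K_i\subset\widetilde L$, given up to the action of $\Gamma$. Let $\cT$ be the $A[z]$-module spanned by isotopy classes of tied links, modulo the following relations.
\begin{itemize}
\item[(T1)] $[K_+]-[K_-]=[K_0]$ if the two strands lie in different blocks. In $K_0$ these blocks are merged, after translating their lifts so that both strands lie in the same sheet over the ball.
\item[(T2)] $[K_+]-[K_-]=z[K_0]$ if the strands lie in the same block and lift to the same sheet.
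\item[(T3)] $[K_+]=[K_-]$ if the strands lie in the same block and lift to different sheets.
\item[(T4)] $[K]=0$ if $K$ has a split unknotted component and at least one other component.
\end{itemize}
We write $\widehat\cT$ for the $z$-adic completion. It is important that $z$ is not inverted.

\begin{lemma}\label{lem:link}
There is an $A$-linear map $\Link:\cT/z\cT\to A$ which sends $[K]$ to $\Link(K)$ if every block of $K$ is a knot, and to zero otherwise.
\end{lemma}
\begin{proof}
In (T1), the blocks of $K_0$ are all knots exactly when those of $K_\pm$ are. Suppose they are, and that the strands lie in $K_1$ and $K_2$. The only linking number that changes is $\lk(K_1,K_2)$, and it changes by one. So $\Link(K_+)-\Link(K_-)$ is the sum, over trees containing the edge $12$, of the product over their other edges. The merged knot links $K_j$ exactly $\lk(K_1,K_j)+\lk(K_2,K_j)$ times, so contracting the edge $12$ turns this sum into $\Link(K_0)$. This is \cite[Lemma 2.3]{Wel}. In (T2) and (T3) no linking number between blocks changes. In (T4), if all blocks are knots, then there are at least two, and one of them links no other.
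\end{proof}

Call a curve \emph{liftable} if each of its connected components has nonempty boundary and lifts to a map into $(\widetilde X,\widetilde L)$. These lifts are unique up to $\Gamma$. So the boundary of a liftable curve $u$ is a tied link, with one block for each component. If there are $n$ components, the domain has first Betti number $b_1(u)=n-\chi(u)$.

\begin{theorem}\label{thm:tied}
Let $A$ be a ring satisfying \eqref{hyp}. Assume that $\Q\subset A$, or else that multiple covers are excluded, so that all multiplicities are $\pm1$. For $m\ge1$ the count
\[
\cY_\bd=\sum_{u\in\cM(\bd)\ \mathrm{liftable}}|u|\cdot z^{b_1(u)}\cdot[\partial u]\ \in\ \widehat\cT
\]
is invariant, and $W_\bd=\Link(\cY_\bd\bmod z)$.
\end{theorem}
\begin{proof}
Put $w(u)=z^{b_1(u)}[\partial u]$ if $u$ is liftable, and $w(u)=0$ otherwise. We check that $w$ is a weight. Liftability is preserved by homotopies of maps of pairs, so at any wall $u_+$ is liftable exactly when $u_-$ is.

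At (H), the map $u_0$ is homotopic to the nodal map composed with the collapse of an arc. A lift of $u_0$ is thus the same as a lift of the normalization in which the two preimages of the node have the same image. If $u_\pm$ are not liftable, then neither is $u_0$, and \eqref{weight} holds. Suppose they are liftable. If the two preimages lie on different components, a translation by $\Gamma$ makes their images agree. Then $u_0$ is liftable, $b_1(u_0)=b_1(u_\pm)$, and \eqref{weight} is (T1). If they lie on one component and their images agree, then $u_0$ is liftable, $b_1(u_0)=b_1(u_\pm)+1$, and \eqref{weight} is (T2). If they lie on one component and their images differ, then $u_0$ is not liftable, and \eqref{weight} is (T3).

At (E) we have $w(u_+)=w(u_-)$. As $m\ge1$ and the new circle is unmarked, $u_0$ has another boundary circle. So $w(u_0)=0$ by (T4).

Finally, a union of disks is always liftable, and these are the only liftable curves with $b_1=0$. The last assertion now follows from Lemma \ref{lem:link}.
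\end{proof}

For the trivial cover, send a tied link with $n$ blocks to $z^{-n}$ times the underlying link. This respects (T1) and (T2), relation (T3) does not occur, and Lemma \ref{lem:sphere} gives (T4). The resulting map takes $\cY_\bd$, term by term, to $Y_\bd$.

\vspace{2mm}

We now extract numbers, starting with the Conway polynomial of $\widetilde L$. Since $\widetilde L$ need not be compact, we must first show that $\nabla$ depends only on a large enough neighborhood of the link. An \emph{enclosure} of a link $K\subset M$ is a pair $(N_0,N)$ of compact connected codimension zero submanifolds with the following properties: $K\subset\operatorname{int}N_0$ and $N_0\subset\operatorname{int}N$; each component of $K$ vanishes in $H_1(N_0;\Q)$; and the map $H_1(N_0;\Q)\to H_1(N;\Q)$ is zero. If $M$ is connected and $H_1(M;\Q)=0$, every link has an enclosure.

\begin{lemma}\label{lem:open}
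Let $M$ be a connected oriented 3-manifold without boundary, with $H_1(M;\Q)=0$. If $(N_0,N)$ encloses a nonempty link $K$, then $N$ has an oriented embedding in a rational homology sphere $Q$. The value of $\nabla(K)$ in $Q$ depends neither on the enclosure nor on the embedding. The resulting function of links in $M$ satisfies $(\nabla1)$ and $(\nabla2)$, and is preserved by orientation preserving diffeomorphisms of $M$.
\end{lemma}
\begin{proof}
Homology has rational coefficients unless indicated. Let $N\subset M$ be any compact connected codimension zero submanifold. Every 1-cycle bounds in $M$, so the intersection pairing between $H_1(N)$ and $H_2(N)$ vanishes. By duality $H_1(N)\to H_1(N,\partial N)$ is zero, so $H_1(\partial N)\to H_1(N)$ is onto. Its kernel is a Lagrangian subspace. Choose standard curves $a_i,b_i$ on $\partial N$ forming a symplectic basis. Any Lagrangian subspace has a complement spanned by some choice of $c_i\in\{a_i,b_i\}$. Fill the components of $\partial N$ by handlebodies in which these $c_i$ bound disks. The result is a rational homology sphere.

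Next fix an enclosure; we show that $\nabla(K)$ does not depend on $Q\supset N$. A link with several components is the term $K_0$ of a skein triple in $N_0$ whose other terms have fewer components. These are again enclosed by $(N_0,N)$. So by $(\nabla1)$ we may assume that $K$ is a knot.

Choose the chain $C$ of $(\nabla3)$ in the interior of $N_0$. The local system is then trivialized on $\Sigma=\partial N_0$ and on $P=Q\setminus\operatorname{int}N_0$. The Mayer--Vietoris sequence for $Q=N_0\cup P$ shows that $H_0(\Sigma)\to H_0(P)$ is an isomorphism and that $H_1(\Sigma)\to H_1(P)$ is onto. Let $B$ be the kernel of the latter. The Mayer--Vietoris sequence with local coefficients now gives
\[
H_0(Q\setminus K;R)=H_0(N_0\setminus K;R),\qquad
H_1(Q\setminus K;R)=H_1(N_0\setminus K;R)/\operatorname{im}(B\otimes R).
\]
By Alexander duality, $B$ consists of the classes which have linking number zero with every cycle in the interior of $N_0$. Such cycles bound in $N$, so these linking numbers are computed in $N$. Hence $B$ does not depend on $Q$. By $(\nabla3)$, the values of $\nabla(K)$ for two choices of $Q$ differ by a factor $ce^{rx}$. Both values are even in $x$ with constant term $1$, so $c=1$ and $r=0$.

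Given finitely many enclosures, of one link or of several, take a compact connected submanifold containing them all and embed it in a rational homology sphere. This proves independence of the enclosure, as well as $(\nabla1)$ and $(\nabla2)$. Diffeomorphisms carry enclosures to enclosures, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose $H_1(\widetilde L;\Q)=0$. For a tied link $K$ with $n$ blocks, the sum
\[
\nabla_\Gamma(K)=\sum_{(g_1,\dots,g_n)\in\Gamma\backslash\Gamma^n}\nabla\big(g_1\widetilde K_1\cup\dots\cup g_n\widetilde K_n\big)
\]
over orbits of the diagonal action has finitely many nonzero terms. The rule $[K]\mapsto z^{1-n}\nabla_\Gamma(K)$ defines a $\Q[z]$-linear map $\cT\to\Q[[z]]$, whose reduction modulo $z$ is the map $\Link$ of Lemma \ref{lem:link}.
\end{lemma}
\begin{proof}
Suppose there is an infinite sequence of distinct orbits with nonzero terms. Pass to a subsequence in which each $g_i^{-1}g_j$ either is constant or leaves every finite subset of $\Gamma$. The first alternative is an equivalence relation on the blocks, with $r\ge2$ classes. So our links have the form $h_1K^1\cup\dots\cup h_rK^r$, where the links $K^a$ are fixed and $h_a^{-1}h_b$ leaves every finite set for $a\ne b$. Choose enclosures $(N_0^a,N^a)$ of the $K^a$. The action is properly discontinuous, so eventually the $h_aN^a$ are disjoint.

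Join the $h_aN_0^a$ in the pattern of a tree by $r-1$ disjoint arcs, each crossing $\bigcup_a\partial(h_aN^a)$ exactly twice. Thickening the arcs gives an enclosure of the whole link, whose larger manifold is a boundary connected sum of the $N^a$. If $N^a$ embeds in the rational homology sphere $Q^a$, this manifold embeds in $Q^1\#\cdots\#Q^r$, where a sphere separates the link. By Lemmas \ref{lem:sphere} and \ref{lem:open} the term vanishes. This contradiction proves finiteness.

In (T1), choose the lifts of the two blocks $K_1,K_2$ as in that relation. Terms with $g_1\ne g_2$ change by an isotopy of $\widetilde L$. Terms with $g_1=g_2$ change by one crossing, and their smoothings are the terms of $\nabla_\Gamma(K_0)$. So $\nabla_\Gamma(K_+)-\nabla_\Gamma(K_-)=z\nabla_\Gamma(K_0)$. This gives (T1), since $K_0$ has $n-1$ blocks. In (T2) every term changes by one crossing, and in (T3) by an isotopy. In (T4) every term vanishes by Lemma \ref{lem:sphere}.

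By $(\nabla2)$, $z^{1-n}\nabla_\Gamma(K)$ is a power series, with constant term zero unless all blocks are knots. If they are, the constant term is
\[
\sum_T\ \sum_{\Gamma\backslash\Gamma^n}\ \prod_{ij\in T}\lk(\widetilde K_i,g_i^{-1}g_j\widetilde K_j)
=\sum_T\prod_{ij\in T}\ \sum_{g\in\Gamma}\lk(\widetilde K_i,g\widetilde K_j),
\]
because the elements $g_i^{-1}g_j$, for the edges of a tree, are free coordinates on $\Gamma\backslash\Gamma^n$. Projecting a rational chain bounded by $\widetilde K_i$ to $L$ shows that the innermost sum is $\lk(K_i,K_j)$.
\end{proof}

\begin{theorem}\label{thm:cover}
Suppose $m\ge1$ and $H_1(\widetilde L;\Q)=0$. Then
\[
\sum_{u\in\cM(\bd)\ \mathrm{liftable}}|u|\cdot z^{-\chi(u)}\cdot\nabla_\Gamma(\partial u)\ \in\ z^{-1}\Q[[z]]
\]
is invariant, and its coefficient of $z^{-1}$ is $W_\bd$.
\end{theorem}
\begin{proof}
Apply the map of Lemma \ref{lem:sum} to Theorem \ref{thm:tied}, and divide by $z$.
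\end{proof}

For $\widetilde X=X$ this is the theorem of Shende and Zhang. With the universal cover, it applies whenever $\pi_1(L)\to\pi_1(X)$ is injective. In the example of Theorem \ref{thm:example} it gives $\pm z^{-1}$.

\begin{remark}\label{rem:sharp}
If $\widetilde L$ contains a nonseparating sphere, then $z[\bigcirc]=0$ in $\cT$. Indeed, the skein triple of Lemma \ref{lem:sphere} projects to an instance of (T2), and a generic isotopy in $\widetilde L$ projects to isotopies and instances of (T3). Then no $\Q[z]$-linear map $\cT\to\Q[[z]]$ reduces to $\Link$.

Suppose that $L$ is a connected sum of spherical space forms and copies of $S^1\times S^2$. A cover of $L$ without nonseparating spheres is a tree of punctured spherical space forms, and has no first rational homology. So for these $L$, the hypothesis of Lemma \ref{lem:sum} is necessary and sufficient for such a map to exist.
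\end{remark}

\vspace{2mm}

We next drop all assumptions on covers, and divide into cases according to the class $[L]\in H_3(X;\Q)$. If it vanishes, there is a chain bounding $2L$. In general the interior of that chain meets $L$ again along a 1-cycle \cite[Sec.~2]{SOB}. Welschinger's hypothesis lets us avoid this.

\begin{lemma}\label{lem:chain}
Under \eqref{hyp}, brane data exist if and only if $[L]=0$ in $H_3(X;\Q)$.
\end{lemma}
\begin{proof}
Only sufficiency needs proof. Let $v$ be the first vector of a trivialization of $TL$. Applying $J$ trivializes the normal bundle. So the complement $X^\circ$ of a tubular neighborhood of $L$ has boundary $L\times S^2$, and the two collars end on two copies of $L\times\{\mathrm{pt}\}$. We must show that this cycle bounds rationally in $X^\circ$. By duality, it is enough to extend the generator $\sigma\in H^2(S^2;\Q)$ from $L\times S^2$ to $X^\circ$.

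Consider the exact sequence $H^2(X^\circ;\Q)\to H^3(X,X^\circ;\Q)\to H^3(X;\Q)$. The middle group is generated by the Thom class, which maps to the dual of $[L]$, hence to zero. So some $\theta\in H^2(X^\circ;\Q)$ restricts to $\sigma+\beta$, with $\beta\in H^2(L;\Q)$. Since $L\times S^2$ bounds $X^\circ$, for every $\alpha\in H^1(X;\Q)$ we have
\[
0=\int_{L\times S^2}\alpha\cup\theta^2=2\int_L\alpha\cup\beta .
\]
By \eqref{hyp}, every class in $H^1(L;\Q)$ is the restriction of such an $\alpha$. So $\beta=0$.
\end{proof}

Fix brane data. For a curve $u$ with connected components $u_1,\dots,u_n$, put $\ell_{ij}=\lk(\partial u_i,\partial u_j)$, where for $i=j$ one copy is pushed off along $v$. These numbers are defined by \eqref{hyp}, whatever the topology of the $u_i$. They are zero if $u_i$ or $u_j$ is closed. We deform Welschinger's sum over trees to a sum over all connected simple graphs $G$ with vertex set $\{1,\dots,n\}$:
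\[
\Link_s(u)=s^{\sum_i\ell_{ii}}\sum_{G\text{ connected}}\ \prod_{ij\in G}f_{ij},\qquad f_{ij}=s^{2\ell_{ij}}-1 .
\]
Graphs of linked curves appear in Calabi--Yau settings in the work of Iacovino \cite{Iac}, and as the generalized curves of \cite{Ek,EKL}, which are tied to $U(1)$ Chern--Simons theory. The expression above has the form of Mayer's cluster expansion.

\begin{theorem}\label{thm:null}
Suppose $[L]=0$ in $H_3(X;\Q)$, and choose brane data. For any $m\ge0$,
\[
F_\bd=\sum_{u\in\cM(\bd)}|u|\cdot z^{-\chi(u)}\cdot s^{u\cdot V}\cdot\Link_s(u)\ \in\ \Q((z))
\]
is invariant, and locally constant in $v,V$. If $m\ge1$, then $F_\bd\in z^{-1}\Q[[z]]$, and its coefficient of $z^{-1}$ is $W_\bd$.
\end{theorem}
\begin{proof}
We check that $z^{-\chi(u)}s^{u\cdot V}\Link_s(u)$ is a weight. At (F), one $\ell_{ii}$ changes by $\pm1$ and $u\cdot V$ by $\mp1$, so the product is unchanged. At (E) the three curves have the same $\ell_{ij}$, and \eqref{weight} reads $s-s^{-1}=z$. At (H) we need
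\begin{equation}\label{linkskein}
\Link_s(u_+)-\Link_s(u_-)=z\,\Link_s(u_0).
\end{equation}
If both strands lie on $u_1$, then $\ell_{11}(u_\pm)=\ell_{11}(u_0)\pm1$ and the other $\ell_{ij}$ agree, so \eqref{linkskein} holds.

Suppose instead that the strands lie on $u_1$ and $u_2$, and give the merged component of $u_0$ the index $*$. Then
\[
\ell_{11}+\ell_{22}+2\ell_{12}(u_\pm)=\ell_{**}\pm1,\qquad f_{*j}=f_{1j}+f_{2j}+f_{1j}f_{2j}\quad(j\ge3).
\]
Only graphs containing the edge $12$ contribute to the left side of \eqref{linkskein}. By the first identity,
\[
s^{\ell_{11}+\ell_{22}}\big(f_{12}(u_+)-f_{12}(u_-)\big)=z\,s^{\ell_{**}}.
\]
A graph containing the edge $12$ is connected exactly when its contraction along that edge is. An edge $*j$ of the contraction comes from the edge $1j$, the edge $2j$, or both. By the second identity these three possibilities sum to $f_{*j}$. This proves \eqref{linkskein}.

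Now let $m\ge1$. If $u$ has a closed component $u_i$, then $n\ge2$ and $f_{ij}=0$ for all $j$, so $u$ does not contribute. Otherwise $\chi(u)\le n$, with equality only for a union of disks. We have $f_{ij}=\ell_{ij}z+O(z^2)$, and a connected graph has at least $n-1$ edges, with equality only for a tree. So every term has order at least $-1$ in $z$, and the terms of order $-1$ sum to $W_\bd$.
\end{proof}

The count $F$ is a specialization of $Z$. Send $a$ to $s$. Send a framed link to $s^{\ell}$ if it is rationally null-homologous with total self-linking number $\ell$, and to zero otherwise. This respects \eqref{skein}, and so defines a map $U:\Sk(L)\to\Q((z))$ for any $L$ (compare \cite{Prz}). Attach to each constraint a variable of square zero, whose parity is that of the number of conditions it imposes. Let $\mathbf t^\bd$ be the product of the variables occurring in $\bd$ with the group ring element of $d$. Put $Z=1+\sum Z_\bd\mathbf t^\bd$ and $F=\sum F_\bd\mathbf t^\bd$, including the terms with $m=0$.

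\begin{corollary}\label{cor:log}
Suppose $[L]=0$, and that moduli of disconnected curves are the products of the moduli of their components, as is the case when multiple covers are excluded. Then $F=\log U(Z)$. In particular, for $m\ge1$, $W_\bd$ is the coefficient of $z^{-1}\mathbf t^\bd$ in $\log U(Z)$.
\end{corollary}
\begin{proof}
We have $U[\partial u]=s^{\sum\ell_{ii}}\prod_{i<j}(1+f_{ij})$. Expanding gives a sum over all simple graphs on the components of $u$. Group the graphs by their connected components. This writes $U[\partial u]$ as the sum, over partitions of the set of components of $u$, of the product of $\Link_s$ over the parts. Since $\chi(u)$ and $u\cdot V$ are additive, $U(Z)=\exp F$.
\end{proof}

\begin{remark}
There are such $L$ with $W\ne0$ and $b_1(L)$ arbitrarily large. Let $\Sigma$ be a surface of genus $g\ge1$, so that the diagonal $\Delta\subset\Sigma\times\overline\Sigma$ is Lagrangian. Take a Hermitian line bundle $\mathcal E$ on $\Sigma\times\overline\Sigma$ of nonzero degree on $\Delta$. Let $X=\mathbb P(\mathcal E\oplus\mathbb C)$, with a coupling form having small fibers and moment map zero on the equators. The equators over $\Delta$ form a Lagrangian $L$, which bounds a disk bundle. It has $H_1(L;\Q)=H_1(\Sigma;\Q)$, so \eqref{hyp} holds. If $J$ makes the projection holomorphic, the disks in the class of a hemisphere are the hemispheres over $\Delta$. They are regular, and one passes through each point of $L$. So $W=\pm1$.
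\end{remark}

\vspace{2mm}

Finally suppose $[L]\ne0$, so that there is no 4-chain. Now a point of $L$ is homologous to $\eta\cap L$ for some rational 3-cycle $\eta$ in $X$. This allows us to compute $\cY_\bd$ outright. The disk term of the following formula is due to Solomon and Tukachinsky \cite{STrel} and, for Welschinger's invariants, to Chen \cite[Cor.~1.2]{Chen}. We use the trivial cover.

\begin{theorem}\label{thm:closed}
Suppose $\lambda_1=\eta\cap L$ for a rational cycle $\eta$ in $X$ transverse to $L$. If $m\ge2$, put $N_\bd=0$. If $m=1$, put $N_\bd=\sum_g n_gz^{2g-1}$, where $n_g$ counts connected closed bare curves of genus $g$, in classes mapping to $d$, which meet $\xi_1,\dots,\xi_k$, $\eta$ and $L$. Then $N_\bd$ is invariant, and
\[
\cY_\bd=\epsilon\,zN_\bd\cdot[\bigcirc],\qquad Y_\bd=\epsilon\,N_\bd\cdot\bigcirc,\qquad W_\bd=\text{coefficient of $z^{-1}$ in }\epsilon N_\bd ,
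\]
where the sign $\epsilon$ depends only on the dimensions of the constraints.
\end{theorem}
\begin{proof}
The $n_g$ are counts of closed bare curves, in which $L$ is just another cycle. Such counts have no walls, and are invariant \cite[Sec.~9.2]{bare}.

Replace the boundary constraint $\lambda_1$ by the interior constraint $\eta$. If $\eta$ has codimension $c$, we have traded $c-1$ conditions for $c-2$, so the new moduli space has dimension one. It is cut out by the evaluation map of a universal curve whose fibers have boundary. So besides its nodal ends, it has an end wherever the point mapping to $\eta$ reaches the boundary of the curve. These ends are the points of $\cM(\bd)$. They are regular, because $\cM(\bd)$ is regular and $\eta$ is transverse to $L$. Their boundary orientation differs from the orientation of $\cM(\bd)$ by the usual sign for the boundary of a fiber product, which depends only on dimensions. The other interior marked points cannot reach the boundary, since the $\xi_i$ miss $L$.

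Consider on this space the function $w$ from the proof of Theorem \ref{thm:tied}. As shown there, it satisfies \eqref{weight} at (H), and at (E) whenever $u_0$ has a second boundary circle. It also does so when $u_0$ has a closed component, since then all three terms vanish. At the remaining walls of type (E), the curves $u_\pm$ are closed and connected, say of genus $g$, and
\[
w(u_+)-w(u_-)-w(u_0)=-z^{2g}[\bigcirc].
\]
So, up to an overall sign, $\cY_\bd$ is the sum of $z^{2g}[\bigcirc]$ over these walls, each taken with its multiplicity and the direction in which it is crossed. If $m\ge2$, every curve in the family has a boundary marked point, and there are no such walls. If $m=1$, the walls are the connected closed curves meeting the $\xi_i$, $\eta$ and $L$. The direction of crossing is the sign with which the family meets $L$, so their signed number in genus $g$ is $n_g$.

This proves the first formula. The same argument with the weight defining $Y_\bd$ proves the second. The third follows from the first and Theorem \ref{thm:tied}.
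\end{proof}

This gives new information for rational homology spheres as well. If $[L]\neq 0$, the invariant $\nabla(Y_\bd)$ of \cite{SZ} vanishes in all genera for two or more point constraints, and for one point constraint it is the closed count $\epsilon N_\bd$.

\begin{remark}\label{rem:left}
By \eqref{hyp}, every class in $H_2(L;\Q)$ has the form $\eta\cap L$. So Theorems \ref{thm:cover}, \ref{thm:null} and \ref{thm:closed} give a numerical all-genus invariant unless all of the following hold: $[L]\ne0$; every boundary constraint is a 1-cycle whose class is not of the form $\eta\cap L$; and $H_1(\widetilde L;\Q)\neq0$ for every regular cover of $X$. In that case Theorem \ref{thm:tied} still applies, but we do not obtain a numerical count. Remark \ref{rem:sharp} describes an obstruction to obtaining one from $\cT$.
\end{remark}

We collect the results for point constraints. If $[L]=0$, choose brane data by Lemma \ref{lem:chain}. If $[L]\ne0$, choose $\eta\in H_3(X;\Q)$ with $\eta\cdot L=1$. Theorems \ref{thm:null} and \ref{thm:closed} then give:

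\begin{theorem}
Let $L\subset X$ be any closed connected spin Lagrangian in a closed symplectic 6-manifold for which $H_1(L;\Q)\to H_1(X;\Q)$ is injective. If one of the boundary constraints is a point, then Welschinger's invariant is the lowest order term of an invariant all-genus count with values in $z^{-1}\Q[[z]]$:
\[
W_\bd=\text{coefficient of $z^{-1}$ in }
\begin{cases}
F_\bd&\text{if }[L]=0\in H_3(X;\Q),\\
\epsilon N_\bd&\text{if }[L]\ne0\in H_3(X;\Q).
\end{cases}
\]
\end{theorem}

\end{document}
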